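# The optimal success probability of adaptive sparse support recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** We must find the $s$ non-null coordinates among $n$ using $B$ adaptively placed samples. Malloy and Nowak found the leading term $n\log s/D(P_0\|P_1)$ of the required budget, with a converse for coordinate-wise procedures. We determine the optimal success probability itself, up to $o(1)$, over all adaptive procedures, for every budget and every $s=o(n)$. As $s\to\infty$ this gives a Gumbel law in a window of width $n$. The optimum is attained without knowledge of $s$ or $B$. In exponential families, when $s\to\infty$, it is also attained without knowledge of either distribution, which coordinate-wise procedures cannot achieve. We also find the sharp thresholds in the three models of Malloy and Nowak.

## 1. Problem and previous work

An unknown set $S\subset\{1,\dots,n\}$ has size $s\ge1$. Samples of coordinate $i$ are independent, with law $P_1$ if $i\in S$ (a *signal*) and $P_0$ otherwise (a *null*). A *procedure* takes at most $B$ samples and outputs $\hat S$. It chooses where to sample using all past data and independent randomness.

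Let $p^*$ be the supremum of $\mathbb P(\hat S=S)$ over all procedures, with $S$ uniform among sets of size $s$. These procedures may know $s,B,P_0,P_1$. The procedures we construct are symmetric, so our results also describe the minimax success probability.

The laws $P_0\ne P_1$ are mutually absolutely continuous. Put $X=\log(dP_1/dP_0)$ and
$$D_0=-E_0X,\qquad D_1=E_1X,\qquad \rho=\max\{E_0X^2/D_0^2,\ E_1X^2/D_1^2\}.$$

The best previous results known to me are the following.

- Malloy and Nowak [1] introduced sequential thresholding. Their sufficient conditions involve $\log(s\log n)$; see the table in Section 2.
- In [2] they reached $(1+o(1))n\log s/D_0$ expected samples. They used either parallel sequential probability ratio tests, or a refined sequential thresholding that needs $P_0$ and a monotone likelihood ratio. Their matching converse covers only coordinate-wise procedures.
- Castro [3] proved a converse for arbitrary procedures in Gaussian noise. It concerns expected Hamming loss with sparsity in $\{s-1,s,s+1\}$. He notes that it is unclear whether his method bounds $\mathbb P(\hat S\ne S)$.
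- For binary symmetric noise, Wang, Ghaddar, Zhu and Wang [4] and Gu, Li and Xu [5] found the leading term for the related threshold and counting problems, over all procedures.
- For fixed $n$ and vanishing error, first-order optimal sampling rules are known [6], including for composite hypotheses [7]. Liu and Song [8] give second-order results for fixed $n$ when every coordinate is sampled at every step.

None of these determines $p^*$, or the budget beyond its leading term, as $n\to\infty$.

## 2. Results

Throughout, $n\to\infty$, and $s,B,P_0,P_1$ may depend on $n$. **We assume that $\rho$, $1/D_0$ and $1/D_1$ are bounded.** For fixed distributions, this says only that $X$ has finite variance under both.

Let $L_t$ be the log-likelihood ratio of $t$ samples of one coordinate. Define
$$\beta(m)=\inf\{P_1(\tau<\infty):E_0\tau\le m\}\qquad(m\ge0),$$
where $\tau\ge0$ ranges over randomized stopping times. Put $\beta(m)=1$ for $m<0$. Thus $\beta(m)$ is the least probability of discarding a signal when a null receives $m$ samples on average. Lemma 7 identifies the minimizer. Set
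$$N=n-s,\qquad m=\frac{B-s\log n/D_1}{N},\qquad r_n=\frac{\log n}{\sqrt n}+\frac sn\Big(\log\frac{en}s+\frac{D_0}{D_1}\Big).$$
Call $\varepsilon=\varepsilon_n$ *admissible* if $\varepsilon\to0$ and $\varepsilon/r_n\to\infty$. For fixed $P_0,P_1$, admissible sequences exist exactly when $s=o(n)$.

**Theorem 1.** For every admissible $\varepsilon$,
$$(1-\beta(m-\varepsilon))^s-o(1)\ \le\ p^*\ \le\ (1-\beta(m+\varepsilon))^s+o(1).$$
The lower bound is achieved by a procedure that knows neither $s$ nor $B$ and is simply interrupted after $B$ samples.

**Corollary 2.** Fix $P_0,P_1$ and let $s=o(n)$. For every sequence of budgets,
$$p^*=(1-\beta(m))^s+o(1).$$
Suppose also that $s\to\infty$ and that $X$ is non-arithmetic. Let $R$ be the limiting overshoot of the walk $-L_t$ over a high level under $P_0$, and put $C=e^{ER}\,Ee^{-R}$. Then, for fixed real $x$,
$$B=\frac{n-s}{D_0}(\log s+\log C+x)+\frac{s\log n}{D_1}+o(n)\quad\Longrightarrow\quad p^*\to\exp(-e^{-x}).$$

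A procedure with a random sample size $T$ satisfies $\mathbb P(\hat S=S,\ T\le B)\le p^*$, by truncation. So the corollary also extends the first-order converse of [2] to all procedures.

**Theorem 3 (unknown distributions).** Fix a minimal exponential family with open natural parameter space. There is a procedure, depending only on $n$ and the family, with the following property. For any fixed $P_0\ne P_1$ in the family, any $s\to\infty$ with $s=o(n)$, and any budgets, its success probability is $p^*-o(1)$.

More precisely, it achieves the lower bound of Theorem 1 whenever $\varepsilon$ is admissible and $s\varepsilon\to\infty$. In the Gaussian location family, this bound also holds for $P_0=\mathcal N(0,1)$ and $P_1=\mathcal N(\theta,1)$ with $1\le\theta=O(\sqrt{\log n})$.

In particular, the theorem covers completely unknown distributions of full support on a finite alphabet.

A procedure is *coordinate-wise* if it applies the same sequential test independently to each coordinate. Sequential thresholding is an example.

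**Theorem 4 (coordinate-wise procedures cannot adapt).** Let $B=Mn$, with integers $M\to\infty$ and $M\le\frac14\log n$. For $\theta\in\{1,2\}$, consider the instance
$$P_0=\mathcal N(0,1),\qquad P_1=\mathcal N(\theta,1),\qquad s_\theta=\big\lceil\exp\{\theta^2(M-\sqrt M/7)/2\}\big\rceil .$$
The procedure of Theorem 3 succeeds on both instances with probability tending to $1$. For any coordinate-wise procedure used on both, with expected sample size at most $B$, the smaller of the two success probabilities tends to $0$.

Finally, consider the regime of [1], where the budget per coordinate is fixed and the distributions separate. Our $M$ is the $2m$ of that paper.

**Corollary 5.** Let $B=Mn$ for a fixed integer $M\ge2$, and let $s\to\infty$ with $s\le n^{0.9}$. In each model below, let $\theta=c\theta^*$ with $c>0$ fixed. Then $p^*\to1$ if $c>1$, and $p^*\to0$ if $c<1$.

| $P_0$ and $P_1$ | Sufficient $\theta$ stated in [1] | Sharp threshold $\theta^*$ |
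|---|---|---|
| $\mathcal N(0,1)$ and $\mathcal N(\theta,1)$ | $\sqrt{\frac4M\log(s\log_2n)}$ | $\dfrac{2\sqrt{2\log s}}{\sqrt M+\sqrt{M-1}}$ |
| Exponential, means $\theta$ and $1$ | $\frac2M\log(s\log_2n)$ | $\dfrac{\log s}{M-1}$ |
| Poisson, means $\theta$ and fixed $\theta_1>0$ | $\frac2M(\log(s\log_2n)+1)$ | $\log\dfrac M{M-1}\cdot\dfrac{\log s}{\log\log s}$ |

In the Gaussian model, the threshold is achieved without knowledge of $\theta$ or $s$.

**Sources of ideas.** Sampling the currently most likely coordinate is a classical search rule [6, 9, 10]. Section 3 adapts classical optimal stopping theory [11]. The main new ingredient is Lemma 8. Its random thinning is related to the revealing arguments in [5, 12]. Searching for one rare signal, as in Section 7, is studied in [13]. Square-root corrections like the one in Theorem 4 occur for other testing problems in [8].

We write "w.h.p." for "with probability $1-o(1)$", and $O_P(a_n)$ for a quantity whose ratio to $a_n$ is tight.

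## 3. One coordinate

For $h\ge0$, let $\tau_h=\inf\{t:L_t<-h\}$. Whenever $\tau$ is $P_0$-almost surely finite, $P_1(\tau<\infty)=E_0e^{L_\tau}$.

**Lemma 6.** We have $E_0\tau_h\le h/D_0+\rho$ and $(E_0\tau_h^2)^{1/2}\le2(h/D_0+\rho)$. The same bounds, with $D_1$, hold under $P_1$ for the first passage above $h$. The function $\beta$ is continuous, nonincreasing, and convex on $[0,\infty)$, with
$$e^{-D_0m}\le\beta(m)\le e^{-D_0(m-\rho)}\qquad(m\ge0).\tag{1}$$
The upper bound in (1) also holds for $m<0$.

*Proof.* Lorden's inequality [14] states that a walk with steps $\zeta$ of positive mean has expected overshoot at most $E\zeta^2/E\zeta$ over any level $h\ge0$. With Wald's identity, this gives the first bound.

Wald's identities also show that $E_0(L_{\tau_h}+D_0\tau_h)^2$ and $E_0X_{\tau_h}^2$ are at most $\rho D_0^2E_0\tau_h$. Since $|L_{\tau_h}|\le h+|X_{\tau_h}|$,
$$\|\tau_h\|_2\le h/D_0+2\sqrt{\rho E_0\tau_h}\le2(h/D_0+\rho).$$
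The argument under $P_1$ is symmetric.

Jensen's inequality gives $E_0e^{L_\tau}\ge e^{-D_0E_0\tau}$, which is the lower bound in (1). The upper bound is trivial for $m\le\rho$; otherwise use $\tau_h$ with $h=D_0(m-\rho)$. Mixing stopping rules gives convexity, and (1) gives continuity at $0$. ∎

For $x>0$, define
$$v(x)=\inf_\tau E_0[\tau+xe^{L_\tau}]=\inf_{m\ge0}\{m+x\beta(m)\}.$$
This function is concave and nondecreasing. It satisfies the Bellman equation
$$v(x)=\min\{x,\ 1+E_0v(xe^X)\}.\tag{2}$$
Running $\tau_h$ and then a nearly optimal rule for $x$ shows that
$$0\le v(xe^h)-v(x)\le h/D_0+\rho\qquad(h\ge0).\tag{3}$$
Thus $v(x)/x$ is at most $1$, is nonincreasing, and tends to $0$. By dominated convergence, $(1+E_0v(xe^X))/x$ decreases continuously and strictly from $\infty$ to $0$. Hence there is $x_*>0$ such that the first term attains the minimum in (2) for $x\le x_*$, and the second does for $x\ge x_*$.

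An *$\eta$-score* is a process $\tilde L_t$, determined by the first $t$ samples, with $\tilde L_0=0$ and $|\tilde L_t-L_t|\le\eta$. Let $U$ be an independent uniform variable on $[0,1]$. For $a\ge0$ and $u\in[0,1]$, define, in lexicographic order,
$$\tau=\inf\{t\ge0:(\tilde L_t,U)\le(-a,u)\}.\tag{4}$$

**Lemma 7.** The rule (4) satisfies $P_1(\tau<\infty)\le e^{2\eta}\beta(E_0\tau)$. Every $m_0>0$ equals $E_0\tau$ for some $(a,u)$. Moreover, for each $m_0>0$ there is $\lambda>0$ with $v(\lambda)=m_0+\lambda\beta(m_0)$.

*Proof.* Put $\lambda=x_*e^{a+\eta}$. Before $\tau$ we have $\lambda e^{L_t}\ge x_*$. So $t\wedge\tau+v(\lambda e^{L_{t\wedge\tau}})$ is a nonnegative $P_0$-martingale. At $\tau$ we have $\lambda e^{L_\tau-2\eta}\le x_*$, so $v(\lambda e^{L_\tau})\ge\lambda e^{L_\tau-2\eta}$. Fatou's lemma gives
$$E_0\tau+\lambda e^{-2\eta}P_1(\tau<\infty)\le v(\lambda)\le E_0\tau+\lambda\beta(E_0\tau).$$
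This proves the first claim. When $\eta=0$, the definition of $\beta$ forces equality throughout. So the third claim follows from the second.

For the second, let $f(a)=E_0\inf\{t:\tilde L_t\le-a\}$. This function is finite, nondecreasing, left-continuous and unbounded, and $f(0)=0$. Also $E_0\tau=uf(a)+(1-u)f(a+)$. These values cover $(0,\infty)$. ∎

Taking $\eta=u=0$ gives
$$\beta(E_0\tau_h)=P_1(\tau_h<\infty).\tag{5}$$

## 4. A binomial law valid for every procedure

Fix any procedure. We may assume that it takes exactly $B$ samples and that $|\hat S|=s$. Let $w_i(t)$ be the likelihood ratio of the samples of coordinate $i$ among the first $t$ samples overall. Put
$$Z=\sum_{j\notin S}w_j(B),\qquad Z'=\sum_{i\in S}1/w_i(B).$$
The posterior probability of a set is proportional to the product of its weights $w_i(B)$. Compare $\hat S$ with the sets obtained from it by one swap. This shows that its posterior probability is at most $(1+\sum_{i\in\hat S,\,j\notin\hat S}w_j/w_i)^{-1}$. Therefore
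$$\mathbb P(\hat S=S,\ ZZ'\ge x)\le1/x\qquad(x>0).\tag{6}$$

The idea of the next lemma is that, when the likelihood mass left on the nulls first falls to $Nb$, the number of undiscovered signals is approximately $\mathrm{Bin}(s,b)$. This holds however the samples were allocated.

**Lemma 8.** Let $s=o(n)$. Let $b=b_n\in(0,1]$ satisfy $\delta\le sb\le\Lambda$ for constants $\delta,\Lambda>0$. Put
$$z=Nb,\qquad H=\sqrt z,\qquad \bar w_i=\min(w_i,H),\qquad Y_t=\sum_{j\notin S}\bar w_j(t).$$
Then every procedure satisfies
$$\mathbb P\Big(\hat S=S,\ \min_{t\le B}Y_t>z\Big)\le(1-b)^s+o(1).$$

*Proof.* Note that $z\to\infty$. Extend the procedure beyond time $B$ by sampling all coordinates cyclically forever. For $0\le k\le s$, let $\mathbb P_k$ be the law of this same sampling rule when $S$ is uniform of size $k$.

**Step 1: an observable stopping time.** Put $z'=z-z^{3/4}$ and
$$\sigma=\inf\Big\{t:\sum_{i=1}^n\bar w_i(t)\le z'+sH\Big\}.$$
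This definition does not involve the set $S$. Null weights tend to zero, so $\sigma$ is finite almost surely under every $\mathbb P_k$.

For large $n$ we have $z'+sH<n$. Indeed, if $z\le n/2$, use $sH\le\Lambda n/H$; otherwise $s\le2\Lambda$, so $sH<z^{3/4}$. Hence $\sigma\ge1$. One sample changes the sum by at most $H$, so its value at $\sigma$ is at least $z'+(s-1)H$.

Let $\xi_i$ be independent uniform variables on $[0,1]$. Call $i$ *hidden* if $\xi_iw_i(\sigma)\le H$, and let $K$ be the number of hidden signals. A signal that is not hidden has $\bar w_i(\sigma)=H$. Thus, under $\mathbb P_{s-j}$,
$$z'-H\le Y_\sigma\le z'+(j+K)H.\tag{7}$$

**Step 2: a moment identity.** Let $A\subset S$. At time $\sigma$, the likelihood ratio of support $S$ to support $S\setminus A$ is $\prod_{i\in A}w_i(\sigma)$. Given the data, each $i$ is independently hidden with probability $\bar w_i(\sigma)/w_i(\sigma)$. Hence
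$$\mathbb P_S(\text{all of $A$ is hidden})=\mathbb E_{S\setminus A}\prod_{i\in A}\bar w_i(\sigma).$$
Sum over all $S$ of size $k$ and all $A\subset S$ of size $r$. With $(k)_r$ denoting the falling factorial, we obtain
$$\mathbb E_k(K)_r=\frac{(k)_r}{(n-k+r)_r}\,\mathbb E_{k-r}Q_r\qquad(r\le k\le s).\tag{8}$$
Here $Q_r$ is the sum of $\bar w_{i_1}(\sigma)\cdots\bar w_{i_r}(\sigma)$ over ordered tuples of distinct nulls. Bounding the tuples with a repeated index gives
$$Y_\sigma^r-\tbinom r2HY_\sigma^{r-1}\le Q_r\le Y_\sigma^r.\tag{9}$$

**Step 3: the law of $K$.** Fix $r\ge1$, and let $\kappa_j=(\mathbb E_{s-j}K^r)^{1/r}$. If $j+r>s$, then $\kappa_j\le r$. Otherwise use $K\le r+(K)_r^{1/r}$, equations (7)–(9), and $sH/N\le\Lambda/H\le\frac12$. They give
$$\kappa_j\le r+\frac sN\big(\mathbb E_{s-j-r}Y_\sigma^r\big)^{1/r}\le r+\Lambda+\tfrac12(j+r+\kappa_{j+r}).$$
Backward induction on $j$ yields
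$$\kappa_j\le j+2\Lambda+4r.\tag{10}$$

If $r\le s$, then (7) and (10) show that $Y_\sigma/z\to1$ in $L^r(\mathbb P_{s-r})$. Equations (8) and (9) now give
$$\mathbb E_s\binom Kr=\binom srb^r+o(1).$$
This also holds trivially if $r>s$. For every fixed even $J$, the Bonferroni inequalities give
$$\mathbb P_s(K=0)\le\sum_{r=0}^J(-1)^r\binom srb^r+o(1)\le(1-b)^s+\frac{\Lambda^{J+1}}{(J+1)!}+o(1).$$
Letting $J\to\infty$, we obtain $\mathbb P_s(K=0)\le(1-b)^s+o(1)$.

**Step 4: success forces $K=0$.** Let $\mathcal E$ be the event in the lemma. On $\mathcal E\cap\{\sigma\le B\}$, inequality (7) gives $z<z'+KH$. So $K>z^{1/4}$, which has probability $o(1)$ by (10).

On $\mathcal E$ we also have $Z>z$. By (6), $\mathbb P(\mathcal E,\ Z'>z^{-3/4})\le z^{-1/4}$.

It remains to consider the event $\{\sigma>B,\ Z'\le z^{-3/4}\}$. Condition on $S$ and the history up to time $B$. For $i\in S$, the process $1/w_i$ is a nonnegative martingale. So on this event the conditional probability of $K\ge1$ is at most $HZ'\le z^{-1/4}$.

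Altogether, $\mathbb P(\mathcal E)\le\mathbb P_s(K=0)+o(1)$. ∎

## 5. The upper bound in Theorem 1

Suppose that, along a subsequence, some procedures succeed with probability greater than $(1-\beta(m+\varepsilon))^s+\delta$, for a fixed $\delta\in(0,1)$. Then $s\beta(m+\varepsilon)\ge\delta$. By (1),
$$D_0m\le\log(s/\delta)+\rho D_0,\qquad\text{and hence}\qquad B=O(n\log n).\tag{11}$$
Let $T_0(t)$ be the number of samples spent on nulls by time $t$.

**Step 1: success requires spending enough on the signals.** Write $T_0(B)=N(m+d)$. The signals then receive $T_1=s\log n/D_1-Nd$ samples. Given $S$, the quantities
$$\sum_{j\notin S}\log w_j(B)+D_0T_0(B),\qquad\sum_{i\in S}\log w_i(B)-D_1T_1$$
are terminal values of centered martingales. Their variances are at most $\rho D_0^2B$ and $\rho D_1^2B$. The arithmetic–geometric mean inequality, applied to $Z$ and to $Z'$, therefore gives
$$\log(ZZ')\ge\log\frac{Ns}n-D_0m+d\Big(\frac{ND_1}s-D_0\Big)-O_P\Big(\sqrt B\Big(\frac{D_0}N+\frac{D_1}s\Big)\Big).$$
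On success, the left side is at most $O_P(1)$, by (6). Also $D_0=o(ND_1/s)$, because $r_n\to0$. Using (11), on success we get
$$d\le O_P\Big(\frac{s(1+D_0)}{ND_1}+\frac{\sqrt B}N\Big)=O_P(r_n).$$
Consequently
$$\mathbb P\big(\hat S=S,\ T_0(B)>N(m+\varepsilon/2)\big)\to0.\tag{12}$$
If $m+\varepsilon\le0$ infinitely often, this is already a contradiction. So assume $m+\varepsilon>0$.

**Step 2: reducing the null mass is expensive.** Fix $\Lambda\ge1$ with $e^{-\Lambda}<\delta/2$, and put $b=\min\{\beta(m+\varepsilon),\Lambda/s\}$. Choose $m_0\ge m+\varepsilon$ with $\beta(m_0)=b$. Take $\lambda$ from Lemma 7 and $z,H,Y_t$ from Lemma 8.

By (2), given $S$, the process
$$V_t=T_0(t)+\sum_{j\notin S}v(\lambda w_j(t))$$
is a submartingale. It starts at $Nv(\lambda)=Nm_0+\lambda z$. By (3), sampling a null changes it by at most $1+\rho+|X|/D_0$, so its increments have bounded second moments. Doob's decomposition and maximal inequality give
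$$\min_{t\le B}V_t\ge Nm_0+\lambda z-O_P(\sqrt B).$$

Each null weight is a nonnegative martingale with mean $1$. So w.h.p. no null weight ever exceeds $n^2$. Suppose that this holds and that $Y_t\le z$ for some $t\le B$. At most $z/H=\sqrt z$ nulls then have $w_j(t)>H$. For these, (3) gives $v(\lambda w_j)\le\lambda H+O(\log n)$. For the others, $v(\lambda w_j)\le\lambda w_j$. Thus
$$V_t\le T_0(B)+\lambda z+O(\sqrt n\log n).$$

The last two displays show that, outside an event of probability $o(1)$, $\min_{t\le B}Y_t\le z$ implies $T_0(B)>N(m+\varepsilon/2)$. By (12) and Lemma 8,
$$\mathbb P(\hat S=S)\le(1-b)^s+o(1)\le(1-\beta(m+\varepsilon))^s+e^{-\Lambda}+o(1).$$
This is a contradiction. ∎

## 6. The lower bound in Theorem 1, and Corollary 2

**Best-first search with level $h$.** Give each coordinate an independent uniform tag $U_i$ and a score computed from its own samples. At each step, sample the unaccepted coordinate whose pair (score, tag) is lexicographically largest. Accept a coordinate when its score exceeds $h$. When interrupted, output the accepted set.

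**Lemma 9.** Let $\varepsilon$ be admissible, $\eta\to0$, and $1\le G\le(n/s)^2$. Run best-first search with an $\eta$-score and $h=\log(nG)$. With probability at least
$$(1-\beta(m-\varepsilon))^s-2/G-o(1),$$
the accepted set equals $S$ at every time $t\ge B-n\varepsilon/2$. The $o(1)$ is uniform in $G$ and the score.

*Proof.* We may assume $m>\varepsilon$. Put $m'=\min\{m-\varepsilon,\ \rho+2\log n/D_0\}$. By (1), $\beta(m')\le\max\{\beta(m-\varepsilon),n^{-2}\}$. Choose $(a,u)$ so that the rule (4) has $E_0\tau=m'$. Wald's identity gives $a\le D_0m'+\eta$.

Attach an infinite sequence of samples to each coordinate. Let $\tau_i$ be the time (4) for coordinate $i$, and let $\tau_i^+$ be the first time its score exceeds $h$. Put $\nu_i=\min(\tau_i,\tau_i^+)$ and $T=\sum_i\nu_i$.

A coordinate with fewer than $\nu_i$ samples is unaccepted, and its pair exceeds $(-a,u)$. A coordinate with exactly $\nu_i$ samples is either accepted or has a pair at most $(-a,u)$. So after $T$ steps, each coordinate has exactly $\nu_i$ samples. The conclusion therefore holds if the following three events occur.

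1. *Every signal has $\tau_i=\infty$.* By Lemma 7, this has probability at least $(1-e^{2\eta}\beta(m'))_+^s$. The function $(1-x)_+^s$ is 1-Lipschitz in $\log x$. So the probability is at least $(1-\beta(m-\varepsilon))^s-o(1)$.

2. *Every null has $\tau_i^+=\infty$.* By the martingale maximal inequality, this fails with probability at most $ne^{\eta-h}\le2/G$.

3. *$T\le B-n\varepsilon/2$.* We have $T\le\sum_{j\notin S}\tau_j+\sum_{i\in S}\tau_i^+$. By Lemma 6, this sum of independent variables has variance $O(n\log^2n)$. Its mean is at most
$$Nm'+s\big((h+\eta)/D_1+\rho\big)\le B-N\varepsilon+O(nr_n).$$
So the event holds w.h.p., by Chebyshev's inequality. ∎

It remains to choose $G$ without knowing $s$. Repeatedly pick a uniformly random coordinate and sample it $\lceil\log n\rceil$ times. Stop when the log-likelihood ratio of such a batch is positive, or after $\lceil n^{1/3}\rceil$ picks. Let $G$ be the number of picks. This costs $o(n\varepsilon)$ samples.

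By Chebyshev's inequality, a batch is positive with probability between $s/(2n)$ and $s/n+\rho/\log n$. Hence $G\to\infty$ in probability. Also $\mathbb EG\le2n/s$, so $G\le(n/s)^2$ w.h.p.

Now run best-first search on fresh samples, with score $L_t$ and $h=\log(nG)$. Lemma 9, applied conditionally on $G$, completes the proof of Theorem 1. ∎

**Proof of Corollary 2.** For fixed distributions and any $\varepsilon\to0$,
$$\beta(m-\varepsilon)/\beta(m+\varepsilon)\to1\quad\text{uniformly in }m.\tag{13}$$
For $m\le2$, this follows from continuity and positivity. For $m\ge2$, convexity and (1) give
$$\beta(m-\varepsilon)-\beta(m+\varepsilon)\le2\varepsilon\beta(m-2)\le2\varepsilon e^{D_0(\rho+3)}\beta(m+\varepsilon).$$
Since $(1-x)^s$ is 1-Lipschitz in $\log x$, Theorem 1 gives the first claim.

For a non-arithmetic walk with positive mean and finite variance, the overshoot over level $h$ converges in distribution as $h\to\infty$, and its mean converges to that of the limit [15, Ch. 3]. Hence
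$$D_0E_0\tau_h=h+ER+o(1),\qquad P_1(\tau_h<\infty)\sim e^{-h}Ee^{-R}.$$
Take $h=D_0m-ER$. Then (5) and (13) give $\beta(m)\sim Ce^{-D_0m}$ as $m\to\infty$. At the stated budget, $s\beta(m)\to e^{-x}$. ∎

## 7. Proof of Theorem 3

Write the densities as $\exp(\langle\vartheta,\phi\rangle-A(\vartheta))$, and put $\mu_j=E_j\phi$. The mean map $\nabla A$ is a diffeomorphism onto an open set. Let $k=\lceil\sqrt n\rceil$. The procedure has four stages, each using fresh samples.

1. Sample a uniformly random coordinate $k$ times. Let $\hat\mu_0$ be the average of $\phi$.
2. Run independent trials until one succeeds, and let $G$ be their number. In each trial, draw a uniform coordinate and an integer $J\ge1$ with $\mathbb P(J=j)=2^{-j}$. Put $\ell=\min(J,\lceil\log n\rceil)$. Sample the coordinate up to $k$ times. The trial fails as soon as its running average of $\phi$ is within $1/\ell$ of $\hat\mu_0$. Otherwise it succeeds.
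3. Sample the successful coordinate $k$ more times. Let $\hat\mu_1$ be the average of $\phi$.
4. Let $\hat X$ be the log-likelihood ratio of the family members with means $\hat\mu_1$ and $\hat\mu_0$. Run best-first search with $h=\log(nG)$, using the partial sums $\hat L_t$ of $\hat X$ as scores.

Output $\emptyset$ if interrupted before stage 4, or if $\hat X$ is undefined. All constants below are uniform in the Gaussian case of the theorem.

**Stages 1–3.** W.h.p. the first coordinate is null, and $|\hat\mu_0-\mu_0|=O_P(n^{-1/4})$. Condition on a value of $\hat\mu_0$ with $|\hat\mu_0-\mu_0|\le n^{-1/5}$.

By a fourth-moment bound, a trial on a null survives $t$ samples with probability $O(\ell^4/t^2)$. Averaging over $\ell$, its expected length is $O(1)$ and its success probability is $O(1/n)$.

Let $\Delta>0$ be a constant lower bound for $|\mu_1-\mu_0|$, and let $e$ be the unit vector along $\mu_1-\mu_0$. Under $P_1$, the walk with steps $\langle e,\phi-\mu_0\rangle-\Delta/2$ has positive drift. It stays positive forever with probability bounded below. If it does, and $\ell=\lceil4/\Delta\rceil$, the trial succeeds. So a trial on a signal succeeds with probability bounded below.

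Each trial therefore succeeds with probability $\Theta(s/n)$. It follows that $G\to\infty$ in probability and $G\le(n/s)^2$ w.h.p. The successful coordinate is null with probability $O(1/s)$. A trial has expected length $O(1+sk/n)$. By Wald's identity, the first three stages cost $O_P(n/s+k)$, which is at most $n\varepsilon/2$ w.h.p.

Both mean estimates have error $O_P(n^{-1/4})$. So w.h.p.
$$|\hat X-X|\le n^{-1/5}(1+|\phi|)\quad\text{everywhere}.\tag{14}$$
Condition on an outcome of the first three stages with these properties.

**Stage 4.** Put $\eta=n^{-1/10}$. For the analysis only, let $\tilde L_t$ be $\hat L_t$ clipped to $[L_t-\eta,L_t+\eta]$. This is an $\eta$-score. Take $a,\nu_i,T$ from the proof of Lemma 9 for this score. Both $a$ and $h$ are $O(\log n)$.

Let $t_0=\lceil\log^2n\rceil$. We claim that w.h.p. all of the following hold:

- every coordinate has $\hat L_t=\tilde L_t$ for all $t\le t_0$;
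- every null has $\hat L_t<-a$ for all $t\ge t_0$;
- every signal has $\hat L_{t_0}>h$.

By (14), the first statement can fail for a coordinate only if the sum of $1+|\phi|$ over its first $t_0$ samples exceeds $n^{1/10}$. Markov's inequality for the twentieth moment bounds this probability by $o(1/n)$.

Also by (14), both $E_0e^{\hat X/2}$ and $E_1e^{-\hat X/2}$ are at most $\int\sqrt{dP_0\,dP_1}+o(1)\le1-c$, for a constant $c>0$. So the other two statements fail for a given coordinate with probability at most $e^{\max(a,h)/2}(1-c)^{t_0}/c=o(1/n)$. A union bound proves the claim.

On this event, every $\nu_i$ is at most $t_0$. The searches with scores $\hat L$ and $\tilde L$ therefore coincide through time $T$. Moreover, a null whose score $\tilde L$ never exceeds $h$ also never has $\hat L>h$. Thus the three events in the proof of Lemma 9 imply success for the actual procedure. This proves the stated lower bound.

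For fixed distributions, take $\varepsilon=\sqrt{r_n}+s^{-1/2}$ and apply (13) and Corollary 2. ∎

## 8. Proof of Theorem 4

In both instances $m=M+o(1)$, and (1) gives $s_\theta\beta(m)\to0$. Corollary 2 and Theorem 3 prove the first claim.

Suppose that, along a subsequence, a coordinate-wise procedure succeeds on both instances with probability bounded below. Let $\tau$ be the stopping time of its test. The budget gives $E_0\tau\le M+1$. By independence, the test has false-positive probability $\alpha=O(1/n)$. Its miss probabilities are $\beta_\theta=O(1/s_\theta)$. With $x=\sqrt M/6$, it follows that for large $n$
$$\beta_\theta\le e^{-\theta^2(M-x)/2}\qquad(\theta=1,2).$$

Let $W_t$ be the sum of the first $t$ observations, and put $A_\theta=\tau-2W_\tau/\theta$. The likelihood ratio at time $\tau$ is $e^{-\theta^2A_\theta/2}$. Wald's identities give $E_0A_\theta=E_0W_\tau^2=E_0\tau$. Since $y_+\le e^y$,
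$$E_0[(M-x-A_\theta)_+;\ \text{declare null}]\le\frac2{\theta^2}e^{\theta^2(M-x)/2}\beta_\theta\le2 .$$
By Cauchy–Schwarz,
$$E_0[(M-x-A_\theta)_+;\ \text{declare signal}]\le M\alpha+2\sqrt{\alpha(M+1)}\le1 .$$
Hence $E_0|A_\theta-(M-x)|\le x+7$, and so $E_0|A_\theta-M|\le2x+7$.

Now $W_\tau=A_2-A_1$ and $\tau=2A_2-A_1$. Thus $E_0|W_\tau|\le4x+14$ and $E_0|\tau-M|\le6x+21$. Optional stopping gives $E_0(W_\tau-W_M)^2=E_0|\tau-M|$. Therefore
$$\sqrt{2M/\pi}=E_0|W_M|\le4x+14+\sqrt{6x+21}=\big(\tfrac23+o(1)\big)\sqrt M .$$
This is impossible, because $\sqrt{2/\pi}>2/3$. ∎

## 9. Proof of Corollary 5

In all three models, $D_0,D_1\to\infty$, $\rho$ is bounded, and $D_0/D_1=O(\log s)$. So $\varepsilon=s^{-0.09}$ is admissible, $s\varepsilon\to\infty$, and $|m-M|\le\varepsilon$ for large $n$. By Theorems 1 and 3, it suffices to prove
$$s\beta(M-2\varepsilon)\to0\ \text{ if }c>1,\qquad s\beta(M+2\varepsilon)\to\infty\ \text{ if }c<1.\tag{15}$$

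**Exponential model.** Here $D_0=\theta-1-\log\theta$. Under $P_0$, memorylessness makes the overshoot at $\tau_h$ exponential with mean $\theta-1$. So $E_0\tau_h=(h+\theta-1)/D_0$ and $P_1(\tau_h<\infty)=e^{-h}/\theta$. By (5),
$$\beta(y)=e^{-(y-1)D_0}\qquad\text{for }y\ge(\theta-1)/D_0=1+o(1).$$
This proves (15).

**Gaussian and Poisson models.** Fix $x\in(M-1,M)$ and put $h=xD_0$. Let $q_t=P_0(L_t<-h)$ for $1\le t<M$, and $q_t=P_0(L_t\ge-h)$ for $t\ge M$. From
$$E_0\tau_h-M=\sum_{t\ge M}P_0(\tau_h>t)-\sum_{t<M}P_0(\tau_h\le t)$$
we obtain
$$q_M-M\sum_{t<M}q_t\ \le\ E_0\tau_h-M\ \le\ \sum_{t\ge M}q_t-q_{M-1}.\tag{16}$$

In the Poisson model, for fixed $t$, the event $L_t<-h$ says that the total count exceeds $(x+o(1))\theta$. The standard Gaussian and Poisson tail asymptotics give $-\log q_t\sim I_t$, where
$$I_t=\frac{\theta^2(t-x)^2}{8t}\quad\text{(Gaussian)},\qquad I_t=\theta\Big(x\log\frac xt-x+t\Big)\quad\text{(Poisson)}.$$
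Apply the Chernoff parameter that is optimal for $t=M$ to every $t\ge M$. This bounds $\sum_{t\ge M}q_t$ by a geometric series with sum $e^{-(1+o(1))I_M}$. Among $t<M$, the smallest exponent is $I_{M-1}$.

The difference $I_{M-1}-I_M$ increases with $x$. It vanishes at
$$g=\sqrt{M(M-1)}\quad\text{(Gaussian)},\qquad g=1\big/\log\tfrac M{M-1}\quad\text{(Poisson)}.$$
So for large $n$, (16) gives $E_0\tau_h\le M-q_{M-1}/2$ if $x<g$, and $E_0\tau_h\ge M+q_M/2$ if $x>g$.

We check that these margins exceed $2\varepsilon$. In the Poisson model they are $s^{-o(1)}$. In the Gaussian model, at $x=g$ and $c=1$,
$$\frac{I_{M-1}}{\log s}=\frac{I_M}{\log s}=\Big(\frac{\sqrt M-\sqrt{M-1}}{\sqrt M+\sqrt{M-1}}\Big)^2<0.03 .$$
So there the margins exceed $2\varepsilon$ when $x$ is near $g$ and $c$ is near $1$.

It remains to evaluate the right side of (5).

- In the Gaussian model, $P_1(\tau_h<\infty)$ lies between the maximum and the sum over $t\ge1$ of $\Phi(-\theta(t+x)/(2\sqrt t))$, where $\Phi$ is the standard normal distribution function. Its negative logarithm is therefore asymptotic to $\theta^2\min_{t\in\mathbb N}(t+x)^2/(8t)$. At $x=g$ this equals $c^2\log s$.
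- In the Poisson model, $P_1(\tau_h<\infty)$ lies between $P_1(L_1<-h)$ and $e^{-h}$. Both are $\exp\{-(1+o(1))x\theta\log\theta\}$. At $x=g$, we have $x\theta\log\theta\sim c\log s$.

Take $x$ slightly below $g$ if $c>1$, and slightly above $g$ if $c<1$. Then (5) and the monotonicity of $\beta$ give (15). This covers every $c\ne1$ in the Poisson model, and every $c\neq1$ near $1$ in the Gaussian model.

The remaining Gaussian cases follow because $\beta$ is nonincreasing in $\theta$. Indeed, scaling the observations and adding independent Gaussian noise simulates any smaller $\theta$. ∎

## References

1. M. Malloy, R. Nowak. Sequential analysis in high-dimensional multiple testing and sparse recovery. ISIT 2011; arXiv:1103.5991.
2. M. Malloy, R. Nowak. Sequential testing for sparse recovery. *IEEE Trans. Inform. Theory* 60 (2014); arXiv:1212.1801.
3. R. Castro. Adaptive sensing performance lower bounds for sparse signal detection and support estimation. *Bernoulli* 20 (2014), 2217–2246.
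4. Z. Wang, N. Ghaddar, B. Zhu, L. Wang. Noisy computing of the threshold function. Preprint, 2024.
5. Y. Gu, X. Li, Y. Xu. Tight bounds for noisy computation of high-influence functions, connectivity, and threshold. arXiv:2502.04632.
6. K. Cohen, Q. Zhao. Active hypothesis testing for anomaly detection. *IEEE Trans. Inform. Theory* 61 (2015).
7. A. Tsopelakos, G. Fellouris, O. Milenkovic. Sequential anomaly identification with sampling constraints for composite hypotheses. arXiv:2611.10921.
8. J. Liu, Y. Song. Sequential multiple testing: a second-order asymptotic analysis. arXiv:2603.04685.
9. K. Zigangirov. On a problem in optimal scanning. *Theory Probab. Appl.* 11 (1966).
10. D. Castañón. Optimal search strategies in dynamic hypothesis testing. *IEEE Trans. Syst. Man Cybern.* 25 (1995).
11. Y. S. Chow, H. Robbins, D. Siegmund. *Great Expectations: The Theory of Optimal Stopping.* Houghton Mifflin, 1971.
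12. U. Feige, P. Raghavan, D. Peleg, E. Upfal. Computing with noisy information. *SIAM J. Comput.* 23 (1994).
13. M. Malloy, G. Tang, R. Nowak. The sample complexity of search over multiple populations. arXiv:1209.1380.
14. G. Lorden. On excess over the boundary. *Ann. Math. Statist.* 41 (1970).
15. A. Gut. *Stopped Random Walks*, 2nd ed. Springer, 2009.
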